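\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Deterministic Distributed Maximal Independent Set\\ in Near-Logarithmic Average Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{node-averaged complexity} of a distributed algorithm is the average, over all vertices, of the round in which a vertex fixes its output. We study it for the maximal independent set (MIS) problem, which is the problem that motivated network decompositions.

With randomness, an MIS can be found in $O(\log n)$ rounds. Going through an $(O(\log n),O(\log n))$ network decomposition, such as that of Elkin and Neiman, takes $O(\log^2 n)$ rounds even when the decomposition is given for free. The fastest published deterministic algorithm, by Ghaffari and Grunau, takes $\tO(\log^{5/3} n)$ rounds, and we know of no better published bound for the averaged complexity.

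We give a deterministic MIS algorithm in the LOCAL model whose node-averaged and edge-averaged complexities are both $\tO(\log n)$ on every graph. More generally, for any polynomially bounded vertex weights and any $\epsilon$, we compute an independent set that dominates all but an $\epsilon$ fraction of the weight in $\log n\cdot \mathrm{poly}(\log\log n+\log(1/\epsilon))$ rounds. The algorithm uses no network decomposition. Its main tool is a sparse vertex sample, computed deterministically and only once, that stays representative however the independent set grows. We do not improve the worst-case bound.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}
\subsection{Definitions and Motivation}

We work in the deterministic LOCAL model \cite{Lin92}. The network is an $n$-vertex graph $G=(V,E)$. Its vertices carry distinct identifiers from $[N]=\{1,\dots,N\}$, where $N=\mathrm{poly}(n)$ is known to all. In each round a vertex may exchange arbitrary messages with its neighbors and perform any finite computation. We write $\Gamma(v)$ for the set of neighbors of $v$, and $\Gamma[I]$ for the set of vertices \emph{dominated} by $I$, that is, those in $I$ or adjacent to it. An independent set $I$ is \emph{maximal} if $\Gamma[I]=V$. Logarithms are to base 2, and $\tO(f)$ stands for $f\cdot(\log f)^{O(1)}$.

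A $(D,\chi)$ \emph{network decomposition} splits $V$ into clusters of diameter at most $D$, colored with $\chi$ colors so that adjacent clusters get different colors. Awerbuch, Goldberg, Luby and Plotkin \cite{AGLP89} introduced it in order to compute an MIS without randomness: handling one color at a time gives an MIS in $O(D\chi)$ rounds. Linial and Saks \cite{LS93} constructed decompositions with $D,\chi=O(\log n)$ by a randomized algorithm, and Elkin and Neiman \cite{EN16} did so with the diameter measured inside the clusters. These parameters are nearly the best possible \cite{LS93}. So this route costs about $\log^2 n$ rounds, however fast the decomposition is built.

The randomized algorithms of Luby \cite{Luby86} and of Alon, Babai and Itai \cite{ABI86} need only $O(\log n)$ rounds. Whether a deterministic algorithm can come close to this is a central question of the area. We show that it can, for almost all vertices.

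To make this precise, let $T_v$ be the round in which $v$ irrevocably decides whether it belongs to the MIS. The \emph{node-averaged complexity} is the maximum over inputs of $\frac1n\sum_v T_v$ \cite{Feu20,BGKO22}. The \emph{edge-averaged complexity} is the maximum over inputs of the average of $\max\{T_u,T_v\}$ over the edges $\{u,v\}$.

\subsection{Previous and Our Results}

For almost thirty years the best deterministic bound for MIS was $2^{O(\sqrt{\log n})}$ \cite{PS92}. Rozho\v{n} and Ghaffari \cite{RG20} reached polylogarithmic time through a deterministic network decomposition. Later algorithms derandomize the iterations of Luby's algorithm by local rounding. This led to $O(\log^3 n)$ rounds \cite{FGGKR23}, then to $\tO(\log^2 n)$ \cite{GG23}, and then to $\tO(\log^{5/3} n)$ \cite{GG24}.

The analyses of these rounding algorithms give nothing better on average. An iteration removes a constant fraction of the \emph{edges}, so $\Theta(\log n)$ iterations may pass before a constant fraction of the \emph{vertices} is decided. Each iteration pays for rounding afresh, and the amortized price in \cite{GG24} is $\tO(\log^{2/3} n)$ rounds. Our main result brings this price down to $\mathrm{poly}(\log\log n)$, after a single near-logarithmic preprocessing.

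\begin{theorem}\label{thm:main}
For any graph $G=(V,E)$ with identifiers in $[N]$, any weights $w:V\to[N]$, and any $0<\epsilon\le 1/2$, our deterministic algorithm computes an independent set $I$ with
\[
w(V\setminus\Gamma[I])\le \epsilon\cdot w(V)~.
\]
The number of rounds is $\tO(\log N)+O\big(\log N\cdot\log^5\frac{\log N}{\epsilon}\big)$.
\end{theorem}

\begin{theorem}\label{thm:avg}
There is a deterministic algorithm that computes an MIS of any $n$-vertex graph, and has node-averaged and edge-averaged complexity $\tO(\log n)$.
\end{theorem}

For comparison, the best published \emph{randomized} bound on the node-averaged complexity that we know of is $O(\log n/\log\log n)$ \cite{BCGS17,BGKO22}. Theorem~\ref{thm:avg} matches it up to $\mathrm{poly}(\log\log n)$ factors. The weights in Theorem~\ref{thm:main} also make it a rounding tool, as we illustrate in Section~\ref{sec:apps}.

Our algorithm follows a familiar randomized scheme. When degrees are at most $\Delta$, sample vertices with probability about $1/\Delta$ and add an independent subset of the sample. If a good sample of density $\mathrm{polylog}(n)/\Delta$ were given, local rounding would finish the iteration in $\mathrm{poly}(\log\log n)$ rounds. The difficulty is that the sample must be representative of the vertices that are \emph{still undominated}, and this set is not known in advance.

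We compute one sample that is good for every set that can arise. When the degrees are about $\Delta$, the independent set built so far has only about $n/\Delta$ vertices. Thus the state of the algorithm has a description much shorter than $n$ bits, and a slightly denser random sample survives a union bound over all states.

To find such a sample deterministically we build on the universal tables of Brandt, Latypov and Schneider \cite{BLS26}, who used them to compute a maximal matching in $\tO(\log n)$ rounds. In their method every vertex has a table of polynomially many candidate random strings, and every ball of logarithmic radius vetoes a few candidates. This requires each bad event to have probability $n^{-\Omega(1)}$ \emph{per table involved}. A sample of density about $1/\Delta$ is far too sparse for that: it is empty with probability about $e^{-n/\Delta}$, yet involves $n$ vertices. We therefore give tables only to about $n/\Delta$ leaders, and let each leader sample for a whole group.

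Two further steps are needed. We force the independent set to stay small. We also organize the algorithm so that the state of a vertex is determined by the members of the independent set within a distance of only $O(\log(\log n/\epsilon))$, although its actual history depends on a much larger ball.

We fall short of near-logarithmic time for \emph{all} vertices. The error of our sample is proportional to the size of the independent set, so it says nothing about sets of survivors that have become very rare. These are finished by the algorithm of \cite{GG24}, and the worst-case time remains $\tO(\log^{5/3}n)$. We also do not claim that Theorem~\ref{thm:avg} is optimal.

\subsection{Related Work}

In the worst case, MIS requires $\Omega(\log n/\log\log n)$ rounds deterministically \cite{BBHORS21}, and by a recent result of Khoury and Schild \cite{KS26} even with randomness. For the node-averaged complexity, Balliu et al.\ \cite{BGKO22} proved a lower bound of $\Omega(\sqrt{\log n/\log\log n})$, extending \cite{KMW16}. Randomized algorithms for nearly maximal independent sets appear in \cite{Gha16,BCGS17}. For deterministic maximal matching, the bound $\tO(\log^{8/5}n)$ of \cite{GG26} was improved to $\tO(\log n)$ in \cite{BLS26}. The lists constructed there are valid for all induced subgraphs, which no sparse vertex sample can be. Counting the possible states through a small set of chosen vertices goes back to Kleitman and Winston \cite{KW82}.

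\section{Distributed Algorithm for a Nearly Maximal Independent Set}\label{sec:main}

We first prove Theorem~\ref{thm:main} for unit weights and under one simplifying assumption. Both restrictions are removed in Section~\ref{sec:weights}. We may assume that $N$ is a power of two. Let $L=\log N$, and let $\eta$ be the largest power of two that is at most $\epsilon/(2^{11}L)$. Set
\[
\zeta=\eta^{5},\qquad P=\eta^{-25},\qquad J=\log(1/\eta),\qquad R=\lceil 512\ln(\eta^{-3})\rceil~.
\]
Note that $J+1\le 1/\eta$ and $(J+1)R\le\eta^{-3}$. The assumption is that every vertex has at least $P$ \emph{twins}, that is, other vertices with the same closed neighborhood. In particular $N>P$. An undominated vertex then always has at least $P$ undominated neighbors, so small degrees never arise.

We use two known results. The first provides the leaders.

\begin{lemma}[\cite{GG24}]\label{lem:ruling}
In any graph with identifiers in $[N]$, one can deterministically compute in $\tO(\log N)$ rounds an independent set such that every vertex is within distance $O(\log\log N)$ of it.
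\end{lemma}

The second is a form of the local rounding of \cite{GK21,FGGKR23}. We include the short proof of the version that we need.

\begin{lemma}\label{lem:round}
Let $Q\subseteq V$, $f(x)=\sum_{u\in Q}a_ux_u$ and $g(x)=\sum_{\{u,u'\}}b_{uu'}x_ux_{u'}$. Here $b_{uu'}\ge0$, the second sum is over pairs of distinct vertices of $Q$ at distance at most 2, and each vertex knows the coefficients that involve it. Let $x^0$ be the vector with all entries $2^{-k}$, for an integer $k\ge1$. In $O(k^3+k\log^*N)$ rounds one can compute $x\in\{0,1\}^Q$ with $f(x)-g(x)\ge f(x^0)-2g(x^0)$.
\end{lemma}
\begin{proof}
Let $\alpha=1/(6k)$ and $\beta_j=(1+3\alpha)^{k-j}$. Given $x^j\in\{0,2^{j-k}\}^Q$, give the pair $\{u,u'\}$ the weight $b_{uu'}x^j_ux^j_{u'}$. By weighted defective coloring \cite{Kuhn09,KS18}, in $O(\log^*N)$ rounds we can color $Q$ with $O(\alpha^{-2})$ colors so that the monochromatic pairs carry at most an $\alpha$ fraction of the weight. Write $g=g_1+g_2$, where $g_1$ collects the monochromatic pairs.

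Go through the colors one by one. Each vertex of the current color either doubles its entry or sets it to zero, whichever makes $f-\beta_{j+1}g_2$ larger. This function is affine in the entries of one color class, so it never decreases. Meanwhile $g_1$ grows by a factor of at most 4. The resulting vector $x^{j+1}$ therefore satisfies
\[
f(x^{j+1})-\beta_{j+1}g(x^{j+1})\ \ge\ f(x^j)-\beta_{j+1}(1+3\alpha)g(x^j)\ =\ f(x^j)-\beta_jg(x^j)~.
\]
Since $\beta_k=1$ and $\beta_0\le e^{1/2}<2$, we can take $x=x^k$.
\end{proof}

Our main tool needs a few definitions. A \emph{marking} $\omega$ is a partial function from the vertices to $[N^2]$, and $|\omega|$ is the number of marked vertices. A \emph{selector} of radius $s$ is a rule, known to all vertices, that accepts or rejects a vertex $u$. It may look at a parameter $\pi\in[N^2]$ and at the subgraph induced by the ball of radius $s$ around $u$, including identifiers and marks. We write $\mathrm{Sel}(\omega,\pi)$ for the set of accepted vertices. A \emph{grouping} of radius $s$ consists of a set $\Lambda\subseteq V$ of \emph{leaders} and of disjoint sets $C_\ell$, $\ell\in\Lambda$, where all vertices of $C_\ell$ are within distance $s$ of $\ell$. Let $C=\bigcup_\ell C_\ell$. We prove the following lemma at the end of the analysis.

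\begin{lemma}\label{lem:sample}
Given a selector and a grouping, both of radius $s\ge1$, and rational numbers $p,\zeta\in(0,1]$, one can deterministically compute in $O(sL)$ rounds a set $S\subseteq C$ with the following property. For every marking $\omega$ and every parameter $\pi$, the set $B=\mathrm{Sel}(\omega,\pi)\cap C$ satisfies
\[
\big|\,|S\cap B|-p|B|\,\big|\ \le\ \zeta pn+\frac{18L}{\zeta}\,\big(|\omega|+|\Lambda|\big)~.
\]
\end{lemma}

\paragraph{Construction.}
The algorithm grows an independent set $I$, initially empty. A vertex is \emph{alive} if it lies in $A=V\setminus\Gamma[I]$. There is one \emph{phase} for each $\Delta=N,N/2,\dots,P$. A phase consists of $J+1$ \emph{stages}, one for each $\delta=\Delta,\Delta/2,\dots,\eta\Delta$. A stage consists of $R$ \emph{steps}. Altogether there are at most $(L+1)\eta^{-3}\le\eta^{-4}<N$ steps.

A phase maintains a set $X\subseteq A$ of \emph{sources}. At the start of the phase, $X$ is reset to the set of all alive vertices that have at most $\Delta$ alive neighbors. For $v\in A$ let $d(v)=|\Gamma(v)\cap X|$, and call $v$ \emph{heavy} if $d(v)>\delta/2$. A vertex leaves $X$ when it becomes dominated. In addition, all heavy vertices leave $X$ simultaneously at the end of each stage.

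The phase uses one sample $S$ of density $p=P/\Delta$, which is computed beforehand as described below. Each step proceeds as follows.
\begin{enumerate}
\item A vertex of $S\cap X$ is \emph{crowded} if it has more than $8p\delta$ neighbors in $S\cap X$. Let $Q$ be the set of vertices of $S\cap X$ that are not crowded.
\item A heavy vertex $v$ is \emph{served} if $|\Gamma(v)\cap Q|\ge p\,d(v)/2$. Each served vertex picks a set $Q_v\subseteq\Gamma(v)\cap Q$ of size exactly $m=p\delta/4$. (This is a power of two that is at least 1.) Let
\[
Z_v(x)=\sum_{u\in Q_v}x_u-\sum_{\{u,u'\}\subseteq Q_v}x_ux_{u'}-\sum_{u\in Q_v}\ \sum_{u'\in\Gamma(u)\cap Q}x_ux_{u'}~.
\]
\item Apply Lemma~\ref{lem:round} with $2^{-k}=1/(256m)$ to the function
\[
f(x)-g(x)=\sum_{v\text{ served}}d(v)Z_v(x)\ -\ \zeta\Delta^2\sum_{u\in Q}x_u~,
\]
where $f$ is the linear part. Every $u\in Q$ with $x_u=1$ joins $I$, unless it has a neighbor $u'\in Q$ with $x_{u'}=1$.
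\end{enumerate}
Only alive vertices join $I$, and no two adjacent vertices join in the same step. So $I$ stays independent.

\begin{observation}\label{ob:degrees}
Throughout a stage, every source has at most $\Delta$ alive neighbors, and at most $\delta$ neighbors in $X$.
\end{observation}
\begin{proof}
Within a phase $A$ and $X$ only shrink. Both bounds hold at the start of the phase, and removing the heavy vertices from $X$ halves the second one.
\end{proof}

\begin{observation}\label{ob:local}
Mark each vertex of $I$ with the number of the step in which it joined. Then whether $u$ is a source at a given step is determined by the marked ball of radius $J+3$ around $u$.
\end{observation}
\begin{proof}
The ball of radius 1 determines whether $u$ was alive at any given time. Hence the ball of radius 2 determines whether $u$ was a source at the start of the current phase. Each of the at most $J+1$ removals of heavy vertices adds 1 to the radius.
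\end{proof}

This observation is the reason for resetting $X$ in every phase. Without resets the radius would grow to $\Theta(L)$, and Lemma~\ref{lem:sample} would take $\Theta(L^2)$ rounds.

We now describe the sample of phase $\Delta$. Consider the vertices whose degree in $G$ is at least $\eta\Delta/2$, and join two of them if their distance in $G$ is at most 2. Let $\Lambda$ be the output of Lemma~\ref{lem:ruling} on this graph. The leaders have disjoint neighborhoods, so
\begin{equation}\label{eq:leaders}
|\Lambda|\le \frac{2n}{\eta\Delta}~.
\end{equation}
Every vertex that has a neighbor of degree at least $\eta\Delta/2$ joins the group of its nearest leader, which is at distance $O(\log L)$. In particular, all neighbors of a heavy vertex lie in $C$.

The selector reads a mark as a pair, consisting of an optional step number and a bit. It reads its parameter as a pair $(t,\theta)$, where $t$ is a step and $0\le\theta<N$. It treats the vertices that carry step numbers as if they had joined $I$ at those steps. It accepts $u$ if $u$ would then be a source at the start of step $t$, and at least $\theta$ neighbors of $u$ have their bit set. By Observation~\ref{ob:local}, the selector and the grouping have a common radius $s=O(J)$. The sample $S$ is the output of Lemma~\ref{lem:sample}. The samples of all phases are computed in parallel before the first phase.

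\medskip
We begin the analysis by showing that the sample is representative. Fix a step in phase $\Delta$. Assume inductively that every earlier step added at most $2n/(\zeta\Delta')$ vertices to $I$, where $\Delta'$ is the phase of that step. Lemma~\ref{lem:step} below extends this to the current step. Summing over $\Delta'\ge\Delta$ gives
\begin{equation}\label{eq:size}
|I|\le \eta^{-3}\cdot\frac{4n}{\zeta\Delta}=\frac{4n}{\eta^{8}\Delta}~.
\end{equation}
Write $X'=X\cap C$, so that $S\cap X=S\cap X'$. Call a set $D\subseteq V$ \emph{small} if $|D|\le n/(\eta^{13}\Delta)$.

\begin{claim}\label{claim:test}
For every small $D$ and every integer $0\le\theta<N$, the set $B=\{u\in X':|\Gamma(u)\cap D|\ge\theta\}$ satisfies $\big|\,|S\cap B|-p|B|\,\big|\le2\zeta pn$. In particular $|S\cap X|\le2pn$.
\end{claim}
\begin{proof}
Let $\omega$ give the vertices of $I$ their step numbers and set the bits of $D$. Then $B=\mathrm{Sel}(\omega,\pi)\cap C$ for the appropriate $\pi$. By \eqref{eq:leaders} and \eqref{eq:size} we have $|\omega|+|\Lambda|\le2n/(\eta^{13}\Delta)$. Also $18L/\zeta\le\eta^{-6}$. So the second error term in Lemma~\ref{lem:sample} is at most $2n/(\eta^{19}\Delta)\le n/(\eta^{20}\Delta)=\zeta pn$. For the last assertion take $\theta=0$.
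\end{proof}

The next claim extends this to sums over an arbitrary set of alive vertices. The random choices in it, and in the claim after it, are made only in the analysis.

\begin{claim}\label{claim:transfer}
For every $F\subseteq A$,
\[
\Big|\sum_{v\in F}\big(|\Gamma(v)\cap S\cap X|-p\,|\Gamma(v)\cap X'|\big)\Big|\ \le\ 7\zeta Pn~.
\]
\end{claim}
\begin{proof}
The sum equals $\sum_{u\in X'}(1_S(u)-p)\,z_u$, where $z_u=|\Gamma(u)\cap F|\le\Delta$. Put each vertex of $F$ into $D$ independently with probability $q=\eta^{-12}/\Delta\le1$, and let $y_u=|\Gamma(u)\cap D|$. By the Chernoff bound,
\[
\Pr\big[\,|y_u-qz_u|>\zeta q\Delta\,\big]\le2e^{-\zeta^2q\Delta/3}=2e^{-\eta^{-2}/3}<\frac1{4N}~.
\]
By Markov's inequality $|D|\le2qn$ with probability at least $1/2$. So there is a small $D$ with $|y_u/q-z_u|\le\zeta\Delta$ for all $u\in X'$.

For this $D$ we have $y_u\le2q\Delta$. Summing Claim~\ref{claim:test} over $\theta=1,\dots,2q\Delta$ gives
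\[
\Big|\sum_{u\in X'}(1_S(u)-p)\,y_u/q\Big|\le 2\Delta\cdot2\zeta pn=4\zeta Pn~.
\]
Replacing $y_u/q$ by $z_u$ changes the sum by at most $\zeta\Delta(|S\cap X|+pn)\le3\zeta Pn$.
\end{proof}

\begin{claim}\label{claim:crowded}
There are at most $9\zeta pn/\eta$ crowded vertices.
\end{claim}
\begin{proof}
Let $F$ be the set of vertices of $X'$ with more than $2p\delta$ neighbors in $S\cap X$. By Observation~\ref{ob:degrees}, each of them contributes more than $p\delta$ to the sum in Claim~\ref{claim:transfer}. Hence $|F|\le7\zeta Pn/(p\delta)\le7\zeta n/\eta$.

The set $F$ depends on $S$, so we cannot yet conclude that it contains few sampled vertices. Put each vertex of $S\cap X$ into $D$ independently with probability $\eta^{-2}/(p\delta)\le1$. Let $B$ be the set of vertices of $X'$ with at least $4\eta^{-2}$ neighbors in $D$. The expected number of neighbors in $D$ is above $8\eta^{-2}$ for a crowded vertex, and at most $2\eta^{-2}$ for a vertex of $X'\setminus F$. By the Chernoff bound, each such vertex falls on the wrong side of the threshold with probability at most $e^{-2\eta^{-2}/3}<1/(4N)$. Moreover $\E|D|\le2n/(\eta^2\delta)\le2n/(\eta^3\Delta)$.

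So there is a small $D$ for which $B\subseteq F$ and $B$ contains all the crowded vertices. By Claim~\ref{claim:test}, their number is at most $|S\cap B|\le p|F|+2\zeta pn\le9\zeta pn/\eta$.
\end{proof}

We next show that every step makes progress. Let $\Phi=\sum_{v\text{ heavy}}d(v)$. By Observation~\ref{ob:degrees} we have $\Phi\le\Delta n$.

\begin{lemma}\label{lem:step}
The step adds at most $2n/(\zeta\Delta)$ vertices to $I$, and decreases $\Phi$ by at least $(\Phi-\eta^3\Delta n)/512$.
\end{lemma}
\begin{proof}
Let $F$ be the set of heavy vertices that are not served. For $v\in F$ we have $\Gamma(v)\subseteq C$, so $d(v)=|\Gamma(v)\cap X'|$. A crowded vertex has at most $\Delta$ neighbors in $F$. By Claims~\ref{claim:transfer} and~\ref{claim:crowded},
\[
\frac p2\sum_{v\in F}d(v)\ \le\ \sum_{v\in F}\big(p\,d(v)-|\Gamma(v)\cap Q|\big)\ \le\ 7\zeta Pn+\Delta\cdot\frac{9\zeta pn}{\eta}\ \le\ 16\eta^4Pn~.
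\]
Thus $\Phi':=\sum_{v\text{ served}}d(v)\ge\Phi-32\eta^4\Delta n$.

At the starting vector $x^0$, the linear part of $Z_v$ equals $1/256$. There are at most $m^2/2+8p\delta m\le33m^2$ quadratic terms in $Z_v$, so they sum to at most $33/256^2$. Note that $1/256-66/256^2\ge1/512$. Also
\[
\zeta\Delta^2\sum_{u\in Q}x^0_u\ \le\ \zeta\Delta^2\cdot\frac{2pn}{64p\delta}\ \le\ \frac{16\eta^4\Delta n}{512}~.
\]
By Lemma~\ref{lem:round}, the integral vector $x$ satisfies
\begin{equation}\label{eq:round}
\sum_{v\text{ served}}d(v)Z_v(x)-\zeta\Delta^2\sum_{u\in Q}x_u\ \ge\ \frac{\Phi'-16\eta^4\Delta n}{512}~.
\end{equation}

Suppose that $y$ vertices of $Q_v$ have value 1. The first two sums in $Z_v$ contribute $y-\binom y2\le1$, so $Z_v(x)\le1$. If no vertex of $Q_v$ joins $I$, then either $y=0$ or the third sum is at least 1. In both cases $Z_v(x)\le0$. By \eqref{eq:round}, the sum of $d(v)$ over the heavy vertices that become dominated is therefore at least
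\[
\frac{\Phi-48\eta^4\Delta n}{512}\ \ge\ \frac{\Phi-\eta^3\Delta n}{512}~.
\]
No value $d(v)$ increases during a step, so $\Phi$ drops by at least this amount.

Finally, \eqref{eq:round} and $Z_v(x)\le1$ give $\zeta\Delta^2\sum_ux_u\le\Phi'+\eta^4\Delta n\le2\Delta n$. This bounds the number of vertices added.
\end{proof}

\begin{lemma}\label{lem:phase}
Among the vertices that are sources at the start of phase $\Delta$, at most $6\eta n$ end the phase alive and with more than $\Delta/2$ alive neighbors.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, after the $R$ steps of a stage we have
\[
\Phi\le\eta^3\Delta n+(1-1/512)^R\Delta n\le2\eta^3\Delta n~.
\]
So at most $2\Phi/\delta\le4\eta^2n$ heavy vertices are removed from $X$ at the end of a stage. Over the $J+1\le1/\eta$ stages this makes at most $4\eta n$ vertices.

Now consider the moment just before the last removal, when $\delta=\eta\Delta$. Then
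\[
\sum_{u\in X}|\Gamma(u)\cap A|=\sum_{v\in A}d(v)\le\Phi+\frac{\eta\Delta}{2}\cdot n\le\eta\Delta n~.
\]
Hence at most $2\eta n$ of the remaining sources have more than $\Delta/2$ alive neighbors.
\end{proof}

\begin{corollary}\label{cor:done}
At most $\epsilon n$ vertices are alive after the last phase.
\end{corollary}
\begin{proof}
Let $v$ be alive at the end. It starts with at most $N$ alive neighbors. Its twins stay alive with it, so it ends with at least $P$ alive neighbors. Consider the first phase $\Delta$ that $v$ ends with more than $\Delta/2$ alive neighbors. Then $v$ is a source at the start of that phase, and is counted by Lemma~\ref{lem:phase}. The total over all phases is at most $6\eta(L+1)n\le\epsilon n$.
\end{proof}

It remains to construct the samples. The tables and the vetoes in the following proof follow \cite{BLS26}, and its last part is a ball-growing argument in the spirit of \cite{Awe85,LS93}.

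\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $K=18L/\zeta$. A \emph{table} $T$ assigns a set $T(\ell,i)\subseteq[N]$ to every $\ell\in[N]$ and $i\in[N^4]$. We call the pair $(\ell,i)$ an \emph{entry}. An \emph{instance} is a graph on a subset of $[N]$, together with a set of leaders and disjoint groups. Since $N\ge4$, there are at most $2^{2N^2}$ instances.

A \emph{witness} in an instance consists of a nonempty set $\Lambda'$ of leaders, one entry $(\ell,i_\ell)$ for each $\ell\in\Lambda'$, a marking $\omega$, a parameter $\pi$, and a sign $\sigma=\pm1$. Its \emph{size} is $z=|\Lambda'|+|\omega|$. Let $B$ be the set of vertices of the instance that the selector accepts on $(\omega,\pi)$, and define
\begin{equation}\label{eq:excess}
e(\ell)=\sigma\big(|T(\ell,i_\ell)\cap C_\ell\cap B|-p|C_\ell\cap B|\big)-\zeta p|C_\ell|~,\qquad e(\Lambda')=\sum_{\ell\in\Lambda'}e(\ell)~.
\end{equation}
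The witness is \emph{violated} if $e(\Lambda')\ge Kz/2$. Two witnesses are \emph{disjoint} if they share no entry.

\smallskip\noindent\emph{A universal table.}
Put each element of $[N]$ into each set $T(\ell,i)$ independently with probability $p$. A Bernoulli variable $Y$ with mean $p$ satisfies
\[
\E\, e^{\zeta\sigma(Y-p)}\le\exp\big(p(e^{\zeta\sigma}-1-\zeta\sigma)\big)\le e^{p\zeta^2}~.
\]
For a fixed instance and witness it follows that $\E\, e^{\zeta e(\Lambda')}\le1$. By Markov's inequality, the witness is violated with probability at most $e^{-\zeta Kz/2}\le N^{-9z}$. An instance has at most $2N^2(N^5+N^3)^z\le N^{8z}$ witnesses of size $z$. So the expected number of violated witnesses in it is at most $\sum_{z\ge1}N^{-z}\le1$.

Pairwise disjoint witnesses are violated independently. Hence the probability that a given instance has $N^3$ pairwise disjoint violated witnesses is at most $1/(N^3)!<2^{-2N^2}$. By a union bound there is a table for which this happens in no instance. This property does not depend on $G$. All vertices find the lexicographically first such table by exhaustive search, without communication.

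\smallskip\noindent\emph{Choosing the entries.}
Each vertex $v$ learns its ball of radius $4s(L+2)$. It regards this ball as an instance $H_v$, with the leaders inside the ball and their groups restricted to the ball. It picks a maximal family of pairwise disjoint violated witnesses of $H_v$, and \emph{vetoes} all of their entries. By maximality, every violated witness of $H_v$ contains a vetoed entry.

Each vertex vetoes fewer than $N^3$ entries of any one leader. So every leader $\ell$ has an entry $(\ell,i_\ell)$ that nobody vetoed. It takes the first such entry and informs its group. We output $S=\bigcup_{\ell\in\Lambda}T(\ell,i_\ell)\cap C_\ell$. All of this takes $O(sL)$ rounds.

\smallskip\noindent\emph{Correctness.}
Suppose that the asserted inequality fails for some $\omega$ and $\pi$. Define $e$ by \eqref{eq:excess} in the whole graph $G$, using the chosen entries. Since $|C|\le n$, for one of the two signs we have $e(\Lambda)>K(|\omega|+|\Lambda|)$. For $\Lambda'\subseteq\Lambda$, let $z(\Lambda')$ be $|\Lambda'|$ plus the number of marked vertices within distance $2s$ of $\Lambda'$. Let $\Lambda^*$ be a nonempty set of leaders that maximizes $\gamma=e(\Lambda^*)/z(\Lambda^*)$. Then $\gamma>K$.

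Pick $v\in\Lambda^*$, and let $\Lambda_j$ consist of the members of $\Lambda^*$ within distance $4sj$ of $v$. No vertex is within distance $2s$ of both $\Lambda_j$ and $\Lambda^*\setminus\Lambda_{j+1}$. Hence $z(\Lambda^*)\ge z(\Lambda_j)+z(\Lambda^*\setminus\Lambda_{j+1})$. By the choice of $\Lambda^*$,
\[
e(\Lambda_{j+1})=e(\Lambda^*)-e(\Lambda^*\setminus\Lambda_{j+1})\ \ge\ \gamma\big(z(\Lambda^*)-z(\Lambda^*\setminus\Lambda_{j+1})\big)\ \ge\ Kz(\Lambda_j)~.
\]
As $1\le z(\Lambda_j)\le2N$ for all $j$, there is some $0\le j\le L$ with $z(\Lambda_{j+1})\le2z(\Lambda_j)$. For this $j$ we get $e(\Lambda_{j+1})\ge Kz(\Lambda_{j+1})/2$.

On the groups of $\Lambda_{j+1}$ the selector looks only at vertices within distance $2s$ of $\Lambda_{j+1}$, and all of these lie in $H_v$. Restrict $\omega$ to these vertices. Then $\Lambda_{j+1}$, with its chosen entries, forms a violated witness of $H_v$. None of its entries is vetoed, which is a contradiction.
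\end{proof}

We finish with the running time. The leaders take $\tO(L)$ rounds and the samples take $O(JL)$ rounds. There are $O(LJ^2)$ steps. Each of them calls Lemma~\ref{lem:round} with $k=O(J)$, and so takes $O(J^3)$ rounds. The total is $\tO(L)+O(LJ^5)$, where $J=O(\log(L/\epsilon))$.

\subsection{Arbitrary Graphs and Weights}\label{sec:weights}

One transformation provides the twins and handles the weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $N$ is a power of two. Since $w(V)\le N^2$, we may also assume $\epsilon\ge N^{-3}$. For a constant $c$, replace each vertex $v$ by a clique of $w(v)N^c$ copies, and join all copies of adjacent vertices. The new graph $G^*$ has identifiers in $[N^{c+2}]$, and $G$ can simulate it without delay. For $G^*$ we have $P\le(2^{12}(c+2)N^4)^{25}$, which is less than $N^c$ when $c$ is large enough. So every vertex of $G^*$ has at least $P$ twins.

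Run the algorithm on $G^*$, and let $I$ consist of the vertices of $G$ that have a chosen copy. Then $I$ is independent. The copies of $v$ are dominated in $G^*$ exactly when $v\in\Gamma[I]$. Corollary~\ref{cor:done} now gives $w(V\setminus\Gamma[I])\le\epsilon\, w(V)$.
\end{proof}

\subsection{Averaged Complexity and Rounding}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Isolated vertices join the MIS at once. Let $\epsilon=1/(2\log N)$. Apply Theorem~\ref{thm:main} with unit weights. Then apply it again to the subgraph induced by the undominated vertices, with each vertex weighted by its degree in $G$. A vertex fixes its output as soon as it is dominated. After these $\tO(\log n)$ rounds, at most $\epsilon n$ vertices are undecided, and at most $2\epsilon|E|$ edges have an undecided endpoint.

On the subgraph induced by the undecided vertices, run the deterministic MIS algorithm of \cite{GG24}, which takes $\tO(\log^{5/3}n)$ rounds. The union of the three independent sets is an MIS of $G$. Both averages are at most $\tO(\log n)+2\epsilon\cdot\tO(\log^{5/3}n)=\tO(\log n)$.
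\end{proof}

Taking a fractional solution as the weights turns Theorem~\ref{thm:main} into a rounding procedure. We give one example, in which two hyperedges can communicate if they intersect.

\begin{corollary}
Let $x$ be a fractional matching in a hypergraph of rank $r$ whose hyperedges have identifiers in $[N]$. For any constant $0<\epsilon<1/2$, a matching of size at least $(1-2\epsilon)\sum_ex_e/r$ can be computed deterministically in $\tO(\log N)$ rounds.
\end{corollary}
\begin{proof}
Let $W=\lceil N/\epsilon\rceil$. Apply Theorem~\ref{thm:main} to the intersection graph of the hyperedges, with weights $\lfloor Wx_e\rfloor+1$ and with $W+1$ in place of $N$. The hyperedges through one vertex weigh at most $W+N\le(1+\epsilon)W$ in total. So the resulting matching $M$ dominates a weight of at most $(1+\epsilon)Wr|M|$. It also dominates a weight of at least $(1-\epsilon)W\sum_ex_e$, and the bound follows.
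\end{proof}

\end{document}
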